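\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{notation}[definition]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Schreier graphs of exponential growth]{An Amenable Group All of Whose Infinite Schreier Graphs Have Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite, finitely generated, residually finite, amenable group all of whose infinite Schreier graphs have exponential growth. The lower bound is the same for every graph and every base point. In particular, exponential growth of all infinite Schreier graphs does not imply Property FM. The graphs also satisfy a common isoperimetric inequality that is linear up to a power of the logarithm, so they are all transient, and each of them has one end.
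\end{abstract}

\maketitle

\section{Introduction}
A transitive action of a finitely generated group is recorded by its Schreier graph, and one can ask how small an infinite Schreier graph of a given group can be. For a group with Kazhdan's Property (T) every infinite Schreier graph is non-amenable. It therefore has exponential growth and the random walk on it is transient. It also has exactly one end. Non-amenability of the Schreier graphs already follows from Property FM, which says that every action with an invariant mean has a finite orbit (see \cite{GM}, \cite{Cor}). An infinite amenable group lies at the opposite extreme, since all of its Schreier graphs are amenable. In this paper we show that such a group can nevertheless satisfy the other three conclusions.

Two questions of this kind go back to Cornulier \cite[Question 1.19]{Cor}. One asks for an infinite finitely generated amenable group with Property FW, which means that no Schreier graph has more than one end. Such a group was recently found by Matte Bon, Nekrashevych and Zheng \cite{MNZ}. The other asks whether all infinite Schreier graphs of a group can have exponential growth when the group does not have Property FM.\footnote{The attribution of this second question is from memory.} We show that they can, even when the group is amenable.

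\begin{theorem}\label{growth}
There is an infinite, residually finite, amenable group $G$ with a finite symmetric generating set $\cS$ such that, in every infinite Schreier graph of $(G,\cS)$, every ball of radius $n$ has at least $2^{n/80}$ vertices.
\end{theorem}

The familiar amenable groups have much smaller actions. An infinite finitely generated elementary amenable group has a finite index subgroup that maps onto $\Z$, and so it has a Schreier graph of linear growth. The same conclusion holds for the simple groups of Juschenko and Monod \cite{JM}, and contracting self-similar groups have orbits of polynomial growth \cite{Nek}. The closest lower bounds we know of are those of Le Boudec and Matte Bon \cite{LM}. They prove exponential growth for the \emph{faithful} actions of many solvable groups, measuring the largest ball of each radius. Theorem~\ref{growth} applies to every infinite orbit of every action and to every ball.

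Exponential growth by itself says little about isoperimetry or random walks on a graph that is not homogeneous. For our group we can control these as well. Here $\partial A$ is the edge boundary of $A$, and all logarithms are to base $2$.

\begin{theorem}\label{iso}
For the group $G$ that we construct there are constants $c,C>0$ with the following property. In every infinite Schreier graph of $(G,\cS)$, every finite nonempty set $A$ of vertices satisfies
\begin{equation}\label{isoineq}
|\partial A|\ge \frac{c\,|A|}{(\log 2|A|)^3},
\end{equation}
and the $n$-step transition probabilities of the lazy random walk are at most $C\exp(-cn^{1/7})$. In particular, every infinite Schreier graph of $G$ is transient.
\end{theorem}

Amenability prevents the denominator in \eqref{isoineq} from being replaced by a constant. Transience means that $G$ has no infinite recurrent orbit to which the amenability criterion of \cite{JNS} could be applied. The inequality also gives a short proof of Property FW, so the example has the property obtained in \cite{MNZ} in addition to the ones above.

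\begin{theorem}\label{ends}
Every infinite Schreier graph of the same group $G$ has exactly one end.
\end{theorem}

The group acts on a rooted tree. It contains a copy of $\Z^5$ whose large elements are short words, so a long $\Z^5$-orbit forces a large ball. The main point is that an infinite $G$-orbit cannot have only short $\Z^5$-orbits near a given point, because a few conjugates of $m\Z^5$ generate a subgroup of finite index in $G$. Amenability comes from choosing each stage of the construction to be very sparse compared with the stages before it.

Several of the tools are borrowed. Wreath recursions built from perfect groups were used by P.~M.~Neumann \cite{Neu} and Segal \cite{Seg}, and Kionke and Schesler \cite{KS} use them to embed residually finite amenable groups in amenable branch groups. Taking commutators of elements with sparse supports goes back to \cite{NN}. Making a group imitate other groups on a sparse sequence of scales is a method of Grigorchuk \cite{Gri} and Erschler \cite{Ers}. The averaging in the proof of \eqref{isoineq} is that of Coulhon and Saloff-Coste \cite{CS}.

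We do not know whether, for a suitable amenable group, the denominator in \eqref{isoineq} can tend to infinity arbitrarily slowly.

In Section~\ref{defs} we define patterns and associate a group to every admissible sequence of patterns. In Section~\ref{structure} we prove the statements about growth, isoperimetry and ends for all of these groups. In Section~\ref{examples} we show that patterns exist and choose a sequence whose group is amenable, which completes the proofs of the three theorems.

\section{Patterns and their groups}\label{defs}
We first fix our conventions for Schreier graphs. We then describe a virtually solvable group $L$. The groups we study will be generated by $L$ and one finite group.

\subsection{Notation}
Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$.

\begin{notation}
Let $G$ be a group with a finite symmetric generating set $\cS$ and word length $|\cdot|$, acting transitively on a set $Y$. The {\em Schreier graph} has vertex set $Y$ and one edge joining $x$ to $\gamma x$ for each $(x,\gamma)\in Y\times\cS$. For $A\subset Y$ we write $\partial A$ for the set of edges with exactly one endpoint in $A$.
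\end{notation}

We have $\partial(A\triangle A')=\partial A\triangle\partial A'$, and induction on $|g|$ gives
\begin{equation}\label{move}
|gA\triangle A|\le |g|\,|\partial A|.
\end{equation}
An infinite Schreier graph has one end if and only if every set with finite boundary is finite or has finite complement.

\begin{notation}
Let $\Omega$ be a finite set and $T$ any set. For $u\in\Omega$ and $h\in\Sym(T)$, let $[h]_u$ be the permutation of $\Omega\times T$ that acts as $h$ on $\{u\}\times T$ and fixes all other points. We let $\Sym(\Omega)$ act on the first coordinate of $\Omega\times T$ and call these permutations {\em rooted}. A permutation is {\em supported over} $U\subset\Omega$ if it fixes every point outside $U\times T$.
\end{notation}

\subsection{An affine group}
Let $V=\Z[1/2]^5$, with standard basis $e_1,\dots,e_5$. For $i\ne j$ let $t_{ij}$ be the diagonal matrix that doubles the $i$th coordinate, halves the $j$th and fixes the others. Let $D\cong\Z^4\rtimes\Alt(5)$ be generated by the $t_{ij}$ and the even permutation matrices, and put
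\[
L=V\rtimes D.
\]
Let $S$ consist of the translations $\pm e_i$, the matrices $t_{ij}$ and the even permutation matrices. This is a finite symmetric generating set of $L$, and $1\in S$. We write $|\cdot|_S$ for its word length.

\begin{lemma}\label{affine}
The group $L$ is amenable and perfect, and for every integer $r\ge1$
\begin{equation}\label{distort}
|re_i|_S\le 3\log r+1.
\end{equation}
\end{lemma}
\begin{proof}
The group is virtually metabelian, hence amenable. Conjugation by $t_{ij}$ sends $e_i$ to $2e_i$, so $e_i$ is trivial in the abelianization. The $t_{ij}$ are all conjugate and $t_{12}t_{23}=t_{13}$, so they are trivial there too. Since $\Alt(5)$ is perfect, so is $L$. Finally, if $r=2r'$ or $r=2r'+1$, conjugating by $t_{ij}$ shows that $|re_i|_S\le|r'e_i|_S+3$. This gives \eqref{distort} by induction.
\end{proof}

For an odd prime $p$, the group $L$ acts on $V/pV=\mathbb F_p^5$ by affine maps. These are even permutations because $L$ is perfect.

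\subsection{Defining a group by a sequence of patterns}

\begin{definition}\label{pattern}
Let $R\ge2$, let $p$ be an odd prime and let $\Omega=\mathbb F_p^5$. An {\em $R$-pattern modulo $p$} consists of distinct points $z_{s,i}\in\Omega$ for $s\in S$ and $1\le i\le 6$, a set $O\subset\Omega$ containing none of them, and a set $\Sigma\subset\Omega$. Writing
\[
Z_s=\{z_{s,1},\dots,z_{s,6}\},\qquad Z=O\cup\bigcup_{s\in S}Z_s,\qquad z_i=z_{1,i},
\]
we require the following.
\begin{enumerate}
\item[(a)] $gZ\cap Z=\emptyset$ for all $g\in L$ with $1\le|g|_S\le R$.
\item[(b)] The vectors $z_2-z_1,\dots,z_6-z_1$ span $\Omega$, and $Z\cap(Z+z_1-z_2)=\{z_1\}$.
\item[(c)] For all distinct $u,u'\in\Omega$ there is $\sigma\in\Sigma$ with $u\in O+\sigma$ and $u'\notin O+\sigma$.
\end{enumerate}
A {\em pattern} is an $R$-pattern for some $R\ge2$.
\end{definition}

By (a), the sets $Z$, $Z+e_1$ and $Z+2e_1$ are pairwise disjoint.

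\begin{definition}\label{admissible}
Consider a sequence of patterns modulo primes $p_1<p_2<\cdots$, and denote the sets in the $k$th pattern by $\Omega_k,O_k,\Sigma_k$. Put $q_k=p_1\cdots p_k$ and $q_0=1$. The sequence is {\em admissible} if for all $k\ge1$
\begin{equation}\label{adm}
q_k\le p_k^2\qquad\text{and}\qquad|\Sigma_1|\cdots|\Sigma_k|\le(\log p_k)^2.
\end{equation}
\end{definition}

Fix an admissible sequence. For $k\ge0$ set
\[
X_k=\Omega_1\times\dots\times\Omega_k,\qquad U_k=O_1\times\dots\times O_k,\qquad T_k=\prod_{j>k}\Omega_j,
\]
where $X_0=U_0$ is a single point. The group $L$ acts on $T_k$ by acting on all coordinates at once. This action is faithful, and we regard $L$ as a subgroup of $\Sym(T_k)$.

Let $B=\Alt(6)$, a perfect group of order $360$. We define actions $\beta_k$ of $B$ on $T_k=\Omega_{k+1}\times T_{k+1}$ by the recursion
\begin{equation}\label{rec}
\beta_k(b)=\prod_{u\in O_{k+1}}[\beta_{k+1}(b)]_u\ \cdot\ \prod_{s\in S}[s]_{z_{s,1}}\,\rho_s(b)\,[s]_{z_{s,1}}^{-1}.
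\end{equation}
Here the $z_{s,i}$ belong to the $(k+1)$st pattern, and $\rho_s(b)$ is the rooted permutation that sends $z_{s,i}$ to $z_{s,b(i)}$ and fixes $\Omega_{k+1}\setminus Z_s$. The factors are supported over disjoint sets. Explicitly, $\beta_k(b)$ fixes $\xi\in T_k$ if $\xi_j\in O_j$ for all $j$. Otherwise it finds the first $j$ with $\xi_j\notin O_j$ and applies to $(\xi_j,\xi_{j+1},\dots)$ the second product in \eqref{rec}, formed with the $j$th pattern. This does not change $j$, so $\beta_k$ is a well defined action.

\begin{definition}
Let $G_k\le\Sym(T_k)$ be generated by $L$ and $\beta_k(B)$. The {\em group of the sequence} is $G=G_0$. We identify $B$ with $\beta_0(B)$ and give $G$ the generating set $\cS=S\cup B$.
\end{definition}

Each $G_k$ is generated by perfect groups, so it is perfect. Deleting the first $k$ patterns leaves an admissible sequence, whose group is $G_k$.

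Every $\gamma\in G$ acts on $T_0=X_k\times T_k$ in the form $\gamma(v,\xi)=(\gamma v,\gamma|_v\,\xi)$, where $\gamma|_v\in G_k$ is called the \emph{section} of $\gamma$ at $v$. For $g\in L$ and $b\in B$ the definitions give
\begin{equation}\label{sections}
\begin{aligned}
&g|_v=g&&\text{for all }v\in X_k,\\
&bv=v\ \text{ and }\ b|_v=\beta_k(b)&&\text{for }v\in U_k,\\
&b|_v\in L&&\text{for }v\notin U_k.
\end{aligned}
\end{equation}
The permutations of $X_k$ induced by the generators, and the elements of $L$ in the last line, depend only on the first $k$ patterns.

\begin{notation}
We write $\St(k)$ for the kernel of the action of $G$ on $X_k$, and regard it as a subgroup of $G_k^{X_k}$ by taking sections. For $U\subset X_k$, we write $\Delta(U)$ for the group of elements of $G_k^{X_k}$ that are constant on $U$ and trivial outside $U$.
\end{notation}

The subgroups $\St(k)$ have finite index and trivial intersection, so $G$ is residually finite. It is infinite because it contains $L$.

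\section{The structure of the Schreier graphs}\label{structure}
In this section $G$ is the group of an arbitrary admissible sequence.

\subsection{Generating by conjugates of translations}
We start with translations that act transitively on the first coordinate of $T_k$.

\begin{lemma}\label{generate}
Let $W=m\Z^5\le V$, where $p_{k+1}$ does not divide $m$. Then the groups $\beta_k(b)W\beta_k(b)^{-1}$, $b\in B$, generate $G_k$.
\end{lemma}
\begin{proof}
Let $K\le G_k$ be the group they generate. Write $\beta=\beta_k$, and use the notation of Definition~\ref{pattern} for the $(k+1)$st pattern. The group $W$ lies in $K$ and induces every translation of $\Omega$. An element of $W$ has the same section at all points of $\Omega$, so it conjugates rooted permutations to rooted permutations.

We first show that $\beta(B)\le K$. Choose $w_1,w_2\in W$ that induce the translations by $e_1$ and $2e_1$. For $b,b'\in B$, the group $K$ contains
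\[
\beta(b)\cdot w_1\beta(b)^{-1}w_1^{-1}\qquad\text{and}\qquad\beta(b')\cdot w_2\beta(b')^{-1}w_2^{-1}.
\]
The first factors are supported over $Z$, and the second factors over $Z+e_1$ and $Z+2e_1$ respectively. The commutator of the two elements is therefore $\beta([b,b'])$. Since $B$ is perfect, $\beta(B)\le K$.

Next we show that $K$ contains the rooted group $\Alt(\Omega)$. Choose $w\in W$ that induces the translation by $d=z_1-z_2$. Let $b,b'\in B$ satisfy $b(1)\ne1$ and $b'(2)\neq2$, and put $\alpha=\rho_1(b)$ and $\alpha'=w\rho_1(b')w^{-1}$. By (b), the set $Z\setminus Z_1$ misses $Z+d$, and $(Z\setminus Z_1)+d$ misses $Z$. Hence
\[
[\beta(b),w\beta(b')w^{-1}]=[\alpha,\alpha'].
\]
The only point moved by both of the rooted permutations $\alpha$ and $\alpha'$ is $z_1$. Their commutator is thus a $3$-cycle on $\{z_1,\alpha z_1,\alpha'z_1\}$. As $b$ varies, $\alpha z_1$ takes each of the values $z_2,\dots,z_6$. Conjugating by $W$, we see that for every $u\in\Omega$ and $2\le i\le6$ there is a rooted $3$-cycle in $K$ that moves both $u$ and $u+z_i-z_1$. By (b) the supports of these $3$-cycles form a connected hypergraph on $\Omega$, and so they generate $\Alt(\Omega)$.

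We can now separate the factors in \eqref{rec}. Let $U$ be one of the sets $Z_s$, or a single point of $O$. Let $\tau$ be the rooted permutation that exchanges $z$ and $z+e_1$ for each $z\in Z\setminus U$. If it is odd, multiply it by a transposition in $Z+2e_1$. Then $\tau\in K$, and $[\beta(b),\tau\beta(b')\tau^{-1}]$ agrees with $\beta([b,b'])$ over $U$ and is trivial elsewhere. Since $B$ is perfect, each factor of \eqref{rec} indexed by some $u$ or some $s$ belongs to $K$.

The factors of the first kind and their rooted conjugates give $[\beta_{k+1}(B)]_u\le K$ for all $u\in\Omega$. Multiplying a factor of the second kind on the right by $\rho_s(b)^{-1}$ gives $[s]_{z_{s,1}}[s^{-1}]_{z_{s,b(1)}}\in K$. After rooted conjugation,
\[
[s]_u[s^{-1}]_{u'}\in K\qquad\text{for all }s\in S\text{ and }u\ne u'.
\]
Let $u,u',u''$ be distinct and let $g,h\in L$. By multiplying these elements we obtain an element of $K$ of the form $[g]_u[g']_{u'}$ and another of the form $[h]_u[h']_{u''}$. Their commutator is $[\,[g,h]\,]_u$. Since $L$ is perfect, $[L]_u\le K$.

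Thus $K$ contains $G_{k+1}^{\,\Omega}\rtimes\Alt(\Omega)$. This group contains $L$ and $\beta(B)$, so $K=G_k$.
\end{proof}

Let $\Sigma^{(k)}$ be the set of vectors in $\{0,\dots,q_k-1\}^5$ whose reduction modulo $p_j$ lies in $\Sigma_j$ for every $j\le k$. By the Chinese remainder theorem it has $|\Sigma_1|\cdots|\Sigma_k|$ elements. Applying (c) in each coordinate, we see that the sets $U_k+\sigma$ with $\sigma\in\Sigma^{(k)}$ cover $X_k$, and that those containing a given $v\in X_k$ have intersection $\{v\}$.

\begin{proposition}\label{key}
Let $W=m\Z^5$, where $m$ is divisible by $q_k$ and not by $p_{k+1}$.
\begin{enumerate}
\item[(i)] The group generated by $bWb^{-1}$, $b\in B$, contains $\Delta(U_k)$.
\item[(ii)] The groups $(\sigma b)W(\sigma b)^{-1}$, with $\sigma\in\Sigma^{(k)}$ and $b\in B$, generate $\St(k)$. Moreover $\St(k)=G_k^{X_k}$.
\end{enumerate}
\end{proposition}
\begin{proof}
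Since $q_k$ divides $m$, the group $W$ and all its conjugates lie in $\St(k)$. Let $K$ be the group in (i). By \eqref{sections}, the section of $bwb^{-1}$ at every $v\in U_k$ is $\beta_k(b)w\beta_k(b)^{-1}$. At any other $v$ it is a conjugate of $w$ by an element of $L$, and so it lies in $V$. Hence
\[
K\le\Delta(U_k)\times V^{X_k\setminus U_k}.
\]
By Lemma~\ref{generate}, $K$ projects onto the first factor. That factor is perfect and the second is abelian, so $[K,K]=\Delta(U_k)$. This proves (i).

A translation $\sigma$ has the same section at every $v$, so it conjugates $\Delta(U_k)$ to $\Delta(U_k+\sigma)$. Since $G_k$ is perfect, we also have $[\Delta(U),\Delta(U')]=\Delta(U\cap U')$ for all $U,U'\subset X_k$. The group in (ii) therefore contains $\Delta(\{v\})$ for every $v$, and so it contains $G_k^{X_k}$. It is itself contained in $\St(k)\le G_k^{X_k}$, so the three groups coincide.
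\end{proof}

\begin{definition}
A point of a $G$-set is {\em $N$-periodic} if its orbit under each of the cyclic groups $\Z e_1,\dots,\Z e_5$ has at most $N$ points.
\end{definition}

\begin{corollary}\label{escape}
For every integer $N\ge2$ there is a set $F_N\subset G$ of at most $360(\log N)^2$ elements, each of length at most $36\log N$, with the following property. If $x$ is a point of a $G$-set and its orbit is infinite, then $f^{-1}x$ fails to be $N$-periodic for some $f\in F_N$.
\end{corollary}
\begin{proof}
Let $k\ge0$ be the number of primes $p_j$ that are at most $N$, and put $F_N=\{\sigma b:\sigma\in\Sigma^{(k)},\,b\in B\}$. The bound on $|F_N|$ follows from \eqref{adm}. By \eqref{distort} and \eqref{adm},
\[
|\sigma b|\le5(3\log q_k+1)+1\le30\log N+6\le36\log N.
\]
The number $N!$ is divisible by $q_k$ and not by $p_{k+1}$, and $W=N!\,\Z^5$ fixes every $N$-periodic point. If all the points $f^{-1}x$ were $N$-periodic, then all the groups $fWf^{-1}$ would fix $x$. By Proposition~\ref{key} the finite index subgroup $\St(k)$ would fix $x$, and the orbit of $x$ would be finite.
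\end{proof}

\subsection{Growth and isoperimetry}

\begin{proposition}\label{growthprop}
In an infinite Schreier graph of $(G,\cS)$, every ball of radius $n$ has at least $2^{n/80}$ vertices.
\end{proposition}
\begin{proof}
Let $x$ be a vertex, let $j\ge1$ and put $N=2^j$. By Corollary~\ref{escape} there are a vertex $y$ within distance $36j$ of $x$ and an index $i$ such that the points $(re_i)y$, $0\le r\le N$, are distinct. By \eqref{distort} they lie within distance $3j+1$ of $y$. So the ball of radius $40j$ about $x$ has more than $2^j$ vertices. For $n\ge40$ take $j=\lfloor n/40\rfloor\ge n/80$. For $1\le n<40$ it is enough that the ball has two vertices, and the case $n=0$ is trivial.
\end{proof}

\begin{proposition}\label{isoprop}
There is an absolute constant $c>0$ such that \eqref{isoineq} holds for every finite nonempty set $A$ in every infinite Schreier graph of $(G,\cS)$.
\end{proposition}
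\begin{proof}
Put $N=2|A|$ and $\lambda=\log N\ge1$. Let $A_i$ be the set of $x\in A$ whose $\Z e_i$-orbit has more than $N$ points. For $x\in A_i$ the points $(re_i)x$, $1\le r\le N$, are distinct, so at least half of them lie outside $A$. Hence for some $r\le N$ the element $re_i$ moves at least half of $A_i$ out of $A$. By \eqref{move} and \eqref{distort},
\[
|A_i|\le2(3\lambda+1)|\partial A|\le8\lambda|\partial A|.
\]
Thus $A'=A_1\cup\dots\cup A_5$ has at most $40\lambda|\partial A|$ points.

By Corollary~\ref{escape}, for every $x\in A$ there is $f\in F_N$ such that $f^{-1}x\notin A$ or $f^{-1}x\in A'$. For a fixed $f$, the first alternative holds for at most $36\lambda|\partial A|$ points $x\in A$, by \eqref{move}. The second holds for at most $|A'|$ points. Summing over $f$ gives
\[
|A|\le360\lambda^2\cdot76\lambda\,|\partial A|.\qedhere
\]
\end{proof}

\subsection{Ends}
We will use the following standard fact.

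\begin{lemma}\label{bounded}
Let a group $H$ act transitively on a set $P$, and let $M\subset P$. If $|hM\triangle M|$ is bounded on $H$, then $M$ or $P\setminus M$ is finite.
\end{lemma}
\begin{proof}
The group acts isometrically on the affine Hilbert space $1_M+\ell^2(P)$ with a bounded orbit, and it fixes the circumcenter of that orbit. By transitivity the circumcenter is a constant function. A constant cannot differ from $1_M$ by an element of $\ell^2(P)$ if both $M$ and $P\setminus M$ are infinite.
\end{proof}

\begin{proposition}\label{endsprop}
Every infinite Schreier graph of $(G,\cS)$ has one end.
\end{proposition}
\begin{proof}
Let $Y$ be the vertex set. Suppose that $M\subset Y$ has finite boundary and that $M$ and $Y\setminus M$ are infinite. We will split $Y$ into fibers over $X_k$ and then find a fiber in which $M$ is too symmetric. Since $|U_k|\ge|X_k|/|\Sigma^{(k)}|\ge q_k^5/(\log q_k)^2$, we can fix $k\ge1$ with
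\begin{equation}\label{large}
|U_k|>(365+15\log q_k)\,|\partial M|.
\end{equation}
By Proposition~\ref{key}, $\St(k)$ is the direct product of the groups $H_v=\Delta(\{v\})\cong G_k$, $v\in X_k$. Call an $H_v$-orbit \emph{essential} if it has infinitely many points in $M$ and infinitely many outside $M$. Let $Y_v$ be the union of the essential $H_v$-orbits.

By \eqref{move}, $gM\triangle M$ is finite for every $g\in G$. Since $H_v$ is finitely generated, only finitely many $H_v$-orbits meet both $M$ and its complement. If none of them is essential, then $M$ differs by a finite set from an $H_v$-invariant set, and $|hM\triangle M|$ is bounded on $H_v$. If this happened for all $v$, then this subadditive function would be bounded on $\St(k)$ and hence on $G$, contrary to Lemma~\ref{bounded}. So some $Y_v$ is nonempty. We have $gH_vg^{-1}=H_{gv}$ and therefore $gY_v=Y_{gv}$ for all $g\in G$. As $G$ is transitive on both $X_k$ and $Y$, the sets $Y_v$ are all nonempty and they cover $Y$.

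We claim that for $v'\ne v$ the group $H_{v'}$ acts on $Y_v$ through a finite group. It permutes the finitely many essential $H_v$-orbits, so a finite index subgroup $J\le H_{v'}$ preserves each of them. Let $P$ be one of these orbits, viewed as a Schreier graph of $G_k$. It suffices to show that $J$ has finite image in $\Sym(P)$. Since $J$ commutes with $H_v$, it acts by automorphisms of this graph, and an element that fixes one vertex fixes all of them. Put $M'=M\cap P$ and let $E$ be its boundary in the graph $P$, which is finite. For $h\in J$ the set $A_h=hM'\triangle M'$ is finite and has boundary $hE\triangle E$. Proposition~\ref{isoprop}, applied to $G_k$, gives a bound $|A_h|\le n_0$ that does not depend on $h$.

Suppose the image of $J$ were infinite. Its orbits on $P$ would then be infinite, so we could choose $h$ such that the endpoints of the edges in $hE$ are at distance more than $n_0$ from those of the edges in $E$. Let $A$ be the union of the connected components of $A_h$ that contain an endpoint of an edge in $E$. Then $\partial A=E$. So $M'\triangle A$ has empty boundary and must be $\emptyset$ or $P$. This is impossible, because $A$ is finite and $P$ is essential. The claim follows.

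In particular the $H_{v'}$-orbits in $Y_v$ are finite, so the sets $Y_v$ are pairwise disjoint. Let $g$ range over the $360$ elements of $B$ and the five translations $q_ke_i$. By \eqref{move} and \eqref{distort}, the sets $gM\triangle M$ contain at most $(365+15\log q_k)|\partial M|$ points altogether. By \eqref{large} there is $v\in U_k$ such that $Y_v$ contains none of these points. Each such $g$ fixes $v$, so it preserves $Y_v$, and hence it preserves $M\cap Y_v$. By Proposition~\ref{key}(i) with $m=q_k$, the group $\Delta(U_k)$ preserves $M\cap Y_v$.

By the claim, there is a finite index subgroup of $G_k$ whose copies in all the groups $H_{v'}$, $v'\ne v$, act trivially on $Y_v$. Its copies in $\Delta(U_k)$ and in $H_v$ then act on $Y_v$ in the same way. So a finite index subgroup of $H_v$ preserves $M\cap Y_v$. It follows that for an essential $H_v$-orbit $P$ the function $|h(M\cap P)\triangle(M\cap P)|$ is bounded on $H_v$. This contradicts Lemma~\ref{bounded}.
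\end{proof}

\section{Amenable examples}\label{examples}
\subsection{Sparse patterns}
Condition (a) makes $O$ sparse, while a small set $\Sigma$ in (c) requires $O$ to be large. The two are compatible because we choose $p$ after $R$.

\begin{lemma}\label{exist}
For every $R\ge2$ there is a constant $C(R)$ such that, for all sufficiently large primes $p$, there is an $R$-pattern modulo $p$ with $|\Sigma|\le C(R)\log p$.
\end{lemma}
\begin{proof}
Let $Q=\{g\in L:1\le|g|_S\le R\}$. For large $p$ each $g\in Q$ induces a nontrivial affine map of $\Omega=\mathbb F_p^5$, so it fixes at most $p^4$ points.

Choose the points $z_{s,i}$ independently and uniformly. Let $Z'$ be the set they form and put $d=z_1-z_2$. With probability tending to $1$ as $p\to\infty$, the points are distinct, the vectors $z_i-z_1$ span $\Omega$, and
\[
gZ'\cap Z'=\emptyset\ \text{ for all }g\in Q,\qquad Z'\cap(Z'+d)=\{z_1\}.
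\]
Indeed, if $z$ and $z'$ are two of the random points, possibly the same one, then $gz=z'$ has probability at most $1/p$. The equation $z-z'=z_1-z_2$ is a nontrivial linear condition unless $(z,z')$ is the pair of variables $(z_1,z_2)$. Fix points with all these properties.

Let $Q'$ consist of the permutations of $\Omega$ induced by $Q$ and the translations by $\pm d$. It is closed under inverses. Remove from $\Omega$ the set $Z'$, its images under $Q'$, and all points fixed by some element of $Q'$. For large $p$ at least $p^5/2$ points remain. Let $O'$ be a maximal subset of the remaining points such that $gO'\cap O'=\emptyset$ for all $g\in Q'$. Every remaining point lies in $O'$ or in some $gO'$, so
\[
|O'|\ge\delta p^5,\qquad\text{where }\delta=\frac1{2(|Q|+3)}.
\]
Conditions (a) and (b) hold for every choice of $O\subset O'$.

Now form $O$ by keeping each point of $O'$ independently with probability $1/2$. For $a\in\Omega\setminus\{0\}$ let $n_a$ be the number of $z\in O$ with $z+a\notin O$. Its expectation is at least $|O'|/4$, and changing the decision for one point changes $n_a$ by at most $2$. By the bounded differences inequality \cite{McD}, the probability that $n_a\le|O'|/8$ is at most $\exp(-|O'|/128)$. There are fewer than $p^5$ values of $a$, so for large $p$ we can fix $O$ with $n_a\ge\delta p^5/8$ for all $a\ne0$.

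Finally, let $\Sigma$ consist of $t$ independent uniform points of $\Omega$. Given $u\ne u'$, a uniform point $\sigma$ satisfies $u\in O+\sigma$ and $u'\notin O+\sigma$ with probability $n_{u'-u}/p^5\ge\delta/8$. So (c) fails with probability at most $p^{10}\exp(-t\delta/8)$. This is less than $1$ for $t=\lceil80\delta^{-1}\log p\rceil$.
\end{proof}

\subsection{Choosing the patterns}
Let $\Gamma=L*B$, and let $\Lambda=\big(\bigoplus_LB\big)\rtimes L$ be the restricted wreath product. It is amenable, being an extension of a locally finite group by $L$. Let $N_R$ be the normal subgroup of $\Gamma$ generated by the commutators
\[
[b,gb'g^{-1}],\qquad b,b'\in B,\quad g\in L,\quad1\le|g|_S\le R.
\]
The kernel of the natural map $\Gamma\to\Lambda$ is the increasing union of the $N_R$.

\begin{proposition}\label{amenable}
There is an admissible sequence of patterns whose group is amenable.
\end{proposition}
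\begin{proof}
We choose the patterns one at a time. Let $\mathbf F$ be the free group on the alphabet $\cS=S\cup B$, and suppose that $k\ge0$ patterns have been chosen. They determine how each $\gamma\in\cS$ permutes $X_k$. By \eqref{sections} they also determine each section $\gamma|_v$ as an element of $L$ or of $B$, where we read $\beta_k(b)$ as $b$. These data define a homomorphism
\[
\psi_k:\mathbf F\to\Gamma^{X_k}\rtimes\Sym(X_k).
\]
However the sequence is continued, the action of $\mathbf F$ on $T_0=X_k\times T_k$ is obtained from $\psi_k$ by applying the natural map $\Gamma\to G_k$ in every coordinate.

Apply instead the map $\Gamma\to\Lambda$ in every coordinate, and let $\Lambda_k$ be the resulting image of $\mathbf F$ in $\Lambda^{X_k}\rtimes\Sym(X_k)$. This group is amenable, so it has a finite nonempty subset $\Phi$ with
\[
|\gamma\Phi\setminus\Phi|\le\frac{|\Phi|}{k+1}\qquad\text{for all }\gamma\in\cS.
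\]
Choose a preimage $w_\phi\in\mathbf F$ of each $\phi\in\Phi$, and consider the finitely many words
\begin{equation}\label{relations}
w_{\gamma\phi}^{-1}\,\gamma\,w_\phi,\qquad\gamma\in\cS,\quad\phi\in\Phi,\quad\gamma\phi\in\Phi.
\end{equation}
They are trivial in $\Lambda_k$. So their images under $\psi_k$ act trivially on $X_k$ and have all coordinates in the kernel of $\Gamma\to\Lambda$. Choose $R\ge2$ so that all these coordinates lie in $N_R$. By Lemma~\ref{exist} we can take the $(k+1)$st pattern to be an $R$-pattern modulo a prime $p_{k+1}$ so large that
\[
p_{k+1}>q_k\qquad\text{and}\qquad\log p_{k+1}\ge C(R)\,|\Sigma_1|\cdots|\Sigma_k|,
\]
with $|\Sigma_{k+1}|\le C(R)\log p_{k+1}$. Then \eqref{adm} holds for $k+1$, and the induction continues.

Let $G$ be the group of the resulting sequence, and return to the step that chose the $(k+1)$st pattern. The group $\beta_k(B)$ is supported over the set $Z$ of that pattern, and its conjugate by $g\in L$ is supported over $gZ$. By (a) the two groups commute when $1\le|g|_S\le R$. Thus $N_R$ maps trivially to $G_k$, and the words \eqref{relations} are trivial in $G$. Let $\nu_k$ be the image in $G$ of the uniform probability measure on $\Phi$ under $\phi\mapsto w_\phi$. Then
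\[
\|\gamma\nu_k-\nu_k\|_1\le\frac{2}{k+1}\qquad\text{for all }\gamma\in\cS.
\]
Since $k$ is arbitrary, $G$ satisfies Reiter's condition and is amenable.
\end{proof}

\subsection{Proofs of Theorems~\ref{growth}, \ref{iso} and \ref{ends}}
Let $G$ be the group given by Proposition~\ref{amenable}. We saw in Section~\ref{defs} that it is infinite, finitely generated and residually finite. Theorem~\ref{growth}, the inequality \eqref{isoineq} and Theorem~\ref{ends} now follow from Propositions~\ref{growthprop}, \ref{isoprop} and \ref{endsprop} respectively.

It remains to estimate the lazy random walk on an infinite Schreier graph. This walk stays in place with probability $1/2$ and otherwise applies a uniformly chosen element of $\cS$. Its transition kernel $P$ is symmetric, so counting measure is stationary. Put
\[
\varphi(u)=\inf\Big\{\frac1{|A|}\sum_{x\in A,\ y\notin A}P(x,y):1\le|A|\le u\Big\}.
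\]
For such a chain, Morris and Peres \cite[Theorem 2]{MP} show that $P^n(x,y)\le\epsilon$ for all $x,y$ whenever
\[
n\ge1+\int_4^{4/\epsilon}\frac{4\,du}{u\,\varphi(u)^2}.
\]
By \eqref{isoineq} we have $\varphi(u)\ge c'(\log2u)^{-3}$, with $c'>0$ independent of the graph. The integral is therefore at most a constant times $(\log(8/\epsilon))^7$. After decreasing $c$ if necessary, this gives $P^n(x,y)\le C\exp(-cn^{1/7})$. The bound is summable in $n$, so the walk is transient. \qed

\end{document}
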